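# A short proof of the Boyer–Gordon–Hu slope detection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs of all three parts of the slope detection theorem of Boyer, Gordon and Hu. Left-orders are built directly from winding numbers of arcs in the leaves of a Gabai foliation, without uniformization or universal circles. Taut foliations on fibred manifolds are given by an explicit formula, without branched surfaces. The Heegaard Floer statement is deduced from the large surgery formula and genus detection, without Turaev torsion.

## 1. Introduction

Throughout, $M\not\cong S^1\times D^2$ is a compact, oriented, irreducible rational homology solid torus whose longitude $\lambda$ vanishes in $H_1(M;\mathbb Z)$. Thus $\partial M$ is incompressible and $H_2(M)=0$. Let $F$ be an oriented surface of minimal genus $g\ge1$ bounded by $\lambda$. The *distance* between two slopes is the absolute value of their intersection number.

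A rational slope $\alpha$ on $\partial M$ is:

- **NLS-detected** if it lies in the closure of the set of rational slopes whose fillings are not L-spaces over $\mathbb F=\mathbb Z/2$;
- **LO-detected** if $\pi_1(M)$ has a left-order each of whose conjugates makes the elements of $\pi_1(\partial M)$ on one side of the line $\mathbb R\alpha$ positive, and those on the other side negative;
- **CTF-detected** if some co-oriented taut foliation of $M$ meets $\partial M$ transversely in a foliation with no Reeb annulus and with a closed leaf of slope $\alpha$.

**Theorem** (Boyer–Gordon–Hu [BGH, Theorem 1.3]). *Let $\alpha$ be a rational slope at distance $d$ from $\lambda$.*

1. *If $d=1$, or if $H_1(M)\cong\mathbb Z$ and $d$ divides $2g-1$, then $\alpha$ is NLS-detected.*
2. *If the torsion subgroup of $H_1(M)$ is a $\mathbb Z/2$-vector space and $d$ divides $2g-1$, then $\alpha$ is LO-detected.*
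3. *If $M$ fibres over the circle and $d=1$, then $\alpha$ is CTF-detected.*

Its best-known consequence is that irreducible toroidal integer homology spheres have left-orderable fundamental groups (§6).

### Previous work and what is new

I know of no proof of the full theorem other than that in [BGH]. There are related constructions that use additional structure. Frankel, Schleimer and Segerman [FSS] circularly order the cusps of a veering triangulation. Massoni and Zung [MZ] use contact geometry to study boundary slopes of foliations transverse to a flow.

What is new here is the proof. It covers the whole theorem and uses no result of [BGH].

| Part | Used in [BGH] | Used here |
|---|---|---|
| (1) | The description of L-space intervals by Turaev torsion [RR], and Gillespie's theorem on generalised solid tori | Large surgery, genus detection and symmetry in knot Floer homology |
| (2) | Gabai's foliation, Candel's uniformization, the leaf pocket theorem and universal circle of [CD], a case analysis of markers, Denjoy blow-ups, and the Euler class and translation numbers of the circle action | Gabai's foliation, Novikov's theorem, the Umlaufsatz, and an elementary ordering lemma |
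| (3) | Roberts's foliations [Ro], Li's lamination technique [Li], and three types of boundary train track | A lemma on arcs and one explicit smooth foliation |

The main new ingredient is the ordering lemma in §2. Its defining rule is a combinatorial form of the "leftmost up, rightmost down" rule of Thurston and Calegari–Dunfield [CD]. When the leaf space is a line, it resembles the ordering of disjoint planar objects in [GY].

The use of sequences of disjoint arcs in §4 goes back to Roberts [Ro], and monotone sequences of arcs appear in [HKM]. Lemma 4 is known [RR]; we include a short proof.

## 2. An ordering lemma

Let $\Lambda$ be a connected oriented 1-manifold, not necessarily Hausdorff, in which every point separates. That is, $\Lambda\setminus\{p\}$ is the disjoint union of two connected open sets, the *sides* $p^+$ and $p^-$, which contain the points just above and just below $p$.

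An *interval* is an open subset homeomorphic to $\mathbb R$. Because points separate, the intersection of two intervals is empty or an interval. Two distinct points are *nonseparated* if they have no disjoint neighbourhoods. No interval contains two such points.

Let $X$ be a set with an interval $I_x$ assigned to each $x\in X$. We say that $x$ is *on*, *above* or *below* $p$ if $p\in I_x$, $I_x\subset p^+$ or $I_x\subset p^-$, respectively. Exactly one of these holds. Let $X_p$ be the set of elements on $p$. We say that $x$ and $y$ *meet* if $I_x\cap I_y\neq\emptyset$.

Suppose that $\prec$ is a relation which holds only between elements that meet, and that:

- **(A)** Each $X_p$ is nonempty and strictly totally ordered by $\prec$.
- **(B)** There is a bijection $x\mapsto x+1$ of $X$ that preserves $\prec$ and satisfies $I_{x+1}=I_x$. If $x$ and $y$ meet, then $x\prec y+k$ for all large $k$.
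- **(C)** If $p,q$ are nonseparated, there are no $b,b'\in X_p$ and $c,c'\in X_q$ with $b\prec c\prec b'\prec c'\prec b+1$.

**Lemma 1.** *The relation $\prec$ extends to a total order $<$ on $X$ that is invariant under all automorphisms of the data $(\Lambda,X,I,\prec)$. For any $x,y\in X$, we have $x<y+k$ for all large $k$.*

*Proof.* Write $x\preceq y$ if there is a chain $x=x_0\prec\dots\prec x_n=y$ with $n\ge0$. Write $x\to y$ if there is no $p$ with $x$ above $p$ and $y$ below $p$. Define

$$x\lhd y\quad\iff\quad x\to y\ \text{ and not }\ y\preceq x,$$

and let $<$ be the transitive closure of $\lhd$. Informally, lower elements come first unless $\prec$ forbids it.

The definition involves no choices, so $<$ is invariant. Reversing the orientation of $\Lambda$, the relation $\prec$ and the shift preserves (A)–(C) and reverses $\lhd$. This is the symmetry used below.

**Step 1.** *Let $S$ be a finite family of intervals, not all equal to $\Lambda$. There are a point $p$ and a side $H$ of $p$ such that $H$ contains a member of $S$, and $p$ lies in the closure of every member of $S$ contained in $H$.*

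First let $I$ be an interval and $o\notin I$. Follow a path from $o$ to $I$, and let $p_I$ be its first point in $\overline I$. Then $p_I\notin I$. Let $H_I$ be the side of $p_I$ containing $I$. The interval $I$ contains a half-neighbourhood of $p_I$ on that side, so the path cannot arrive at $p_I$ from $H_I$. Hence $o\notin H_I$, and $H_I$ lies in the side of $o$ containing $I$.

Now choose a point $p$ and a side $H$ containing the least possible positive number of members of $S$. Let $I\subset H$ be one of them. Replacing $(p,H)$ by $(p_I,H_I)$, formed with $o=p$, we may assume that $p\in\overline I$.

For any member $J\subset H$, form $(p_J,H_J)$ with $o=p$. Then $H_J\subset H$, so minimality gives $I\subset H_J$. Hence $p\in\overline{H_J}=H_J\cup\{p_J\}$. Since $p\notin H_J$, we get $p=p_J\in\overline J$.

**Step 2.** *Neither $\prec$ nor $\lhd$ has a cycle.*

Both relations are irreflexive. For elements that meet, $x\lhd y$ implies $x\prec y$. Take a shortest cycle of either relation. By (A), its intervals are not all equal to $\Lambda$.

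Apply Step 1. By symmetry, assume $H=p^+$. Then all members of the cycle that are on or above $p$ are on a common point $p'$ just above $p$, and no member is above $p'$. Let $x$ be a member above $p$, with predecessor $u$ and successor $v$.

For a $\prec$-cycle, $u$ and $v$ meet $x$, so all three are on $p'$. By (A), $u\prec v$, which shortens the cycle.

For a $\lhd$-cycle, $x\to v$ shows that $v$ is not below $p$. So $x$ and $v$ are on $p'$, and $x\prec v$. We show that $u\lhd v$, which again shortens the cycle.

- If $v\preceq u$, then $x\preceq u$, contrary to $u\lhd x$.
- Suppose $u$ is above some point $q$ and $v$ is below $q$. Then $x$ is not above $q$, because it meets $v$. It is not below $q$, because $u\to x$. So $q\in I_x$. Since $p'\in I_v\subset q^-$, the point $q$ lies above $p'$ in $I_x$. Thus $q^+\subset p'^+$, and $u$ is above $p'$, a contradiction.

It follows that $<$ is a strict partial order. It extends $\prec$, since the absence of $\prec$-cycles means that $x\prec y$ implies $x\lhd y$.

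Let $\Gamma$ be the graph on $X$ whose edges join elements that meet. It is connected, because the intervals cover $\Lambda$. So (B) gives the last assertion of the lemma. The definition of $<$ also gives:

- **(i)** If $x\to y$, then $x$ and $y$ are equal or comparable.
- **(ii)** If $x<y$, with $x$ above $p$ and $y$ below $p$, then $x<z<y$ for some $z\in X_p$.

For (ii), note that a $\lhd$-chain cannot pass from above $p$ to below $p$ in one step.

**Step 3.** *The order $<$ is total.*

Otherwise, choose distinct incomparable $x,y$ at least distance $n$ in $\Gamma$, and a shortest path $x=x_0,\dots,x_n=y$. Then $n\ge2$. Put $J_i=I_{x_{i-1}}\cap I_{x_i}$. For $0<i<n$, the sets $J_i$ and $J_{i+1}$ are disjoint subintervals of $I_{x_i}$. Say that the path *ascends* at $i$ if $J_{i+1}$ is the higher one, and *descends* otherwise.

If it always ascends, there is an increasing path in $\Lambda$ from $I_x$ to $I_y$. Then $x\to y$, contrary to (i). Likewise it cannot always descend. By symmetry, assume that it ascends at $i$ and descends at $i+1$.

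Then $J_{i+1}$ has a lower endpoint $p$ in $I_{x_i}$ and a lower endpoint $q$ in $I_{x_{i+1}}$. Among the $x_j$, only $x_i$ is on $p$, and only $x_{i+1}$ is on $q$. So $p$ and $q$ are nonseparated, with $q\in p^+$ and $p\in q^+$. Consequently:

- $x$ is below $p$, and every element of $X_q$ is above $p$;
- $y$ is below $q$, and every element of $X_p$ is above $q$.

Every $z\in X_p\cup X_q$ meets both $x_i$ and $x_{i+1}$. It is therefore at distance less than $n$ from both $x$ and $y$, and so is comparable with both. Since $x$ and $y$ are incomparable,

$$z<x\iff z<y\qquad(z\in X_p\cup X_q).$$

Shifting down an element of $X_q$, choose $c_0\in X_q$ with $c_0<x$. By (ii) at $p$, there is $b_1\in X_p$ with $c_0<b_1<x$. Then $b_1<y$, so by (ii) at $q$ there is $c_1\in X_q$ with $b_1<c_1<y$. Then $c_1<x$. Continuing, we obtain

$$b_1<c_1<b_2<c_2<\dots<x,\qquad b_j\in X_p,\quad c_j\in X_q.$$

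Any two elements of $X_p\cup X_q$ meet, so $<$ agrees with $\prec$ on this set. By (C), $b_j+1<c_{j+1}<b_{j+2}$. Hence $b_1+k<x$ for every $k\ge0$. But $x<b_1+k$ for large $k$, a contradiction. ∎

## 3. Left-orders: proof of part (2)

### 3.1. The foliation

The surface $F$ is norm-minimizing. Indeed, a norm-minimizing surface in its class can be given connected boundary by tubing together adjacent oppositely oriented boundary circles, and its closed components can be discarded.

We use three classical facts.

- **Gabai** [Ga1, Theorem 5.5]. The surface $F$ is a leaf of a co-oriented taut foliation $\mathcal F$ of finite depth, transverse to $\partial M$, with no Reeb annulus in $\partial M$. We may take its leaves to be smooth and to vary continuously in the $C^1$ topology [Ca].
- **Novikov** ([No], and [So] for $C^0$ foliations), applied to the double of $M$. The leaves of $\mathcal F$ are $\pi_1$-injective, and no closed transversal is null-homotopic.
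- An oriented foliation of a torus without Reeb annuli is the suspension of a circle homeomorphism [HH, Proposition 4.3.2].

Every leaf of $\mathcal F$ meets $\partial M$. To see this, note that a compact leaf meets a closed transversal, so it has boundary because $H_2(M)=0$. By finite depth, the closure of any leaf contains a compact leaf. Finally, the union of the leaves meeting $\partial M$ is open.

Lift $\mathcal F$ to the universal cover $\widetilde M$. By Novikov's theorem, each lifted leaf is simply connected, is properly embedded, separates $\widetilde M$, and meets each transversal at most once. So the leaf space $\Lambda$ is a 1-manifold as in §2.

Each component $C$ of $\partial\widetilde M$ is a plane containing a transversal that crosses all its leaves. Hence the leaves meeting $C$ form an interval $I_C\subset\Lambda$, and each of them meets $C$ in a single line. These intervals cover $\Lambda$.

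There is a nowhere zero vector field $V$ on $M$ tangent to $\mathcal F$ (compare [Hu]). Indeed, $T\mathcal F\oplus\mathbb R=TM$ is trivial, so $w_2(T\mathcal F)=0$ and the Euler class lies in $2H^2(M)$. This group is zero, because $H^2(M)$ is isomorphic to the torsion subgroup of $H_1(M)$.

### 3.2. Winding numbers

Fix a Riemannian metric on $M$. Measure angles in the oriented leaves from $V$, in full turns, so that they lie in $\mathbb R/\mathbb Z$. Along the boundary, let $\nu$ be the inward unit normal within each leaf. Define

$$X=\{(C,\theta):\ C\text{ is a component of }\partial\widetilde M,\ \ \theta:C\to\mathbb R\text{ is a continuous lift of the angle of }\nu\}.$$

Put $I_{(C,\theta)}=I_C$ and $(C,\theta)+1=(C,\theta+1)$. The deck group $\pi_1(M)$ acts on $X$, commuting with the shift.

Suppose that $x=(C,\theta)$ and $y=(C',\theta')$ are on a leaf $L$. If $C=C'$, put $w(x,y)=\theta'-\theta\in\mathbb Z$. Otherwise, choose a smooth properly embedded arc $a:[0,1]\to L$ from $C$ to $C'$, perpendicular to $\partial L$. Let $T(a)$ be the total change in the angle of its tangent, and put

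$$w(x,y)=\theta'(a(1))-\theta(a(0))-T(a)\ \in\ \mathbb Z+\tfrac12 .$$

Any two such arcs are isotopic, since $L$ is simply connected. As $w$ takes discrete values, it does not depend on $a$. It does not depend on $L$ either, since $a$ can be pushed into nearby leaves and $I_x\cap I_y$ is connected. Clearly

$$w(y,x)=-w(x,y),\qquad w(x,y+1)=w(x,y)+1.$$

Define $x\prec y$ if $x$ and $y$ meet and $w(x,y)>0$. This relation is $\pi_1(M)$-invariant.

**Lemma 2.** *Conditions (A), (B) and (C) hold.*

*Proof.* Condition (B) is immediate. For $x,y,z$ on a leaf $L$, put

$$\delta(x,y,z)=w(x,y)+w(y,z)+w(z,x).$$

This is $0$ if two of the three planes coincide. Otherwise, join the three boundary lines of $L$ in pairs by disjoint arcs that cut off a right-angled hexagon.

Suppose the oriented boundary of the hexagon visits the lines in the order $x,y,z$. Then $-\delta(x,y,z)$ is the total turning along its six sides. By the Umlaufsatz, this turning is $1-\frac64$. So $\delta=\frac12$. For the opposite order, $\delta=-\frac12$.

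A cycle $x\prec y\prec z\prec x$ would give $\delta\ge\frac32$, which is impossible. Since $w(x,y)\ne0$ for $x\ne y$, this proves (A). The computation also shows that the sign of $\delta(x,y,z)$ records on which side of an arc from the line of $x$ to the line of $z$ the line of $y$ lies.

Suppose that $b\prec c\prec b'\prec c'\prec b+1$ as in (C). Any two of $b,c,b',c'$, taken in this order, satisfy $u\prec v\prec u+1$. So $w(u,v)=\frac12$, and their planes $B,C,B',C'$ are distinct. Moreover,

$$\delta(b,c,b')=\tfrac12,\qquad \delta(b,c',b')=-\tfrac12 .$$

Thus, in any leaf meeting all four planes, every arc from $B$ to $B'$ crosses every arc from $C$ to $C'$.

Now take an arc from $B$ to $B'$ in the leaf $p$, and an arc from $C$ to $C'$ in the leaf $q$. They are disjoint compact sets. Since $p$ and $q$ are nonseparated, arbitrarily small displacements put them in a common leaf. There they are still disjoint, a contradiction. ∎

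### 3.3. The left-order

By Lemma 1, $\pi_1(M)$ preserves a total order $<$ on $X$. Let $P=\pi_1(\partial M)$ be the stabilizer of a plane $C_0$, and fix $x_0=(C_0,\theta_0)$. For $\beta\in P$,

$$\beta x_0=x_0+r(\beta),$$

where the homomorphism $r:P\to\mathbb Z$ is the winding number of $V$ relative to $\nu$. The Poincaré–Hopf theorem on $F$ gives $r(\lambda)=\pm(2g-1)$.

Choose a basis $\mu,\lambda$ of $P$ and write $\alpha=d\mu+m\lambda$. Since $d$ divides $2g-1$, it divides $r(\alpha)$. The surface $F$ is dual to a map $\phi:M\to\mathbb R/\mathbb Z$ of degree $\pm1$ on $\mu$ and degree $0$ on $\lambda$. Rotating $V$ by $k\phi$ changes $r(\alpha)$ by $\pm kd$. We may therefore choose $V$ at the outset so that $r(\alpha)=0$.

The stabilizer of $x_0$ is then $\ker r=\langle\alpha\rangle$. Declare $\gamma\in\pi_1(M)$ to be positive if $\gamma x_0>x_0$, or if $\gamma$ is a positive power of $\alpha$. This defines a left-order.

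Let $\beta\in P$ have $r(\beta)>0$, and let $x\in X$. By Lemma 1, there is $n\in\mathbb Z$ with $\beta^nx_0\le x<\beta^{n+1}x_0$. Hence

$$x<\beta^{n+1}x_0\le\beta x .$$

Taking $x=\gamma x_0$ shows that $\gamma^{-1}\beta\gamma$ is positive for every $\gamma\in\pi_1(M)$. So every conjugate of our order is positive on the half-plane $r>0$ and negative on $r<0$. Thus $\alpha$ is LO-detected. ∎

## 4. Foliations: proof of part (3)

Here we take $F$ to be the fibre. Let $h:F\to F$ be the monodromy.

### 4.1. Arcs

Arcs in $F$ are oriented and properly embedded. An arc $a$ runs from $a^-$ to $a^+$.

A pair $(a,b)$ of disjoint arcs is a *step* if the positively oriented segment of $\partial F$ from $a^-$ to $b^-$ contains neither $a^+$ nor $b^+$. The *length* of the step is the length of this segment. A step is *linked* if its endpoints have cyclic order $a^-,b^-,a^+,b^+$.

Realize $F$ as a once-punctured hyperbolic surface of finite area with a cusp neighbourhood removed. In the upper half-plane, put the cusp at $\infty$, with stabilizer generated by $z\mapsto z+1$, and remove the image of $\{\operatorname{Im}z>2\}$. Identify $\partial F$ with $\mathbb R/\mathbb Z$, and measure lengths and orient $F$ accordingly.

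Let $\mathcal A$ be the set of $x\in\mathbb R$ for which the vertical line from $\infty$ to $x$ projects to a simple geodesic with both ends in the cusp. Its nonvertical lifts have diameter at most $1$, since otherwise they would cross their translates. So it meets $F$ in a single arc $a_x$, with $a_x^-=x \bmod 1$.

**Lemma 3.** *If $x\le y$ lie in $\mathcal A$, there are arcs $a_x=a_0,a_1,\dots,a_n=a_y$ whose consecutive pairs are steps of total length $y-x$. If $[a_x]\ne[a_y]$ in $H_1(F,\partial F)$, at least one step can be chosen linked.*

*Proof.* We induct on the number of transverse crossings of $a_x$ and $a_y$.

If there are none, extend the two geodesics to an ideal triangulation. List in order the points of $[x,y]$ whose vertical lines project to edges. Consecutive lines are two sides of a triangle. They project to different edges, since a self-folded triangle would require a second puncture. So they give the required steps.

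Otherwise, descend the line over $y$ until it first meets a lift of $a_x$. Follow that semicircle to its left endpoint $z$. The semicircle cannot cross the line over $x$, so $x\le z<y$.

This path projects to an embedded essential arc, made of an initial segment of $a_y$ and an end segment of $a_x$. After a small push, it misses $a_x$ and crosses $a_y$ fewer times than $a_x$ does. Geodesics minimize crossings. Hence $z\in\mathcal A$, and induction applies to both $(x,z)$ and $(z,y)$.

For the last assertion, choose a step $(a,b)$ with $[a]\neq[b]$. If it is not linked, its cyclic order is $a^-,b^-,b^+,a^+$. Cut $F$ along $a\cup b$, and let $R$ be the piece containing the segment $(a^-,b^-)$.

One boundary circle of $R$ consists of $a$, $b$ and the segments $(a^-,b^-)$ and $(b^+,a^+)$. It is not all of $\partial R$, since $[a]\ne[b]$. So there is an arc $c\subset R$ from $(a^-,b^-)$ to either $(b^-,b^+)$ or $(a^+,a^-)$. Replace $(a,b)$ by the steps $(a,c)$ and $(c,b)$. The total length is unchanged. In the first case $(c,b)$ is linked, and in the second $(a,c)$ is linked. ∎

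Since $b_1(M)=1$, the map $h_*$ fixes no nonzero class in $H_1(F)\cong H_1(F,\partial F)$. Choose $x\in\mathcal A$ with $a_x$ nonseparating. Isotope $h$ so that $h(a_x)=a_y$ for some $y\in\mathcal A$. Then $[a_x]\neq[a_y]$.

The number $y$ is determined modulo $1$. In the mapping torus, a path from $(x,0)$ to $(y,1)$ in $\partial F\times[0,1]$, with horizontal displacement $y-x$, closes up. As $y$ varies by integers, these loops give all slopes at distance $1$ from $\lambda$. Choose $y$ to give $\alpha$. After reflecting the half-plane if necessary, we have $x<y$.

Take $a_0,\dots,a_n$ from Lemma 3, with a linked step. Extend the sequence to all integer indices by $a_{i+n}=h(a_i)$. Rescale the height so that

$$M=(F\times\mathbb R)/\Phi,\qquad \Phi(z,t)=(h(z),t+n).$$

### 4.2. The foliation

Choose thin bands $N_i=a_i\times[0,1]$ around the arcs, equivariantly under $h$, with $N_i\cap N_{i+1}=\emptyset$. Let the coordinate $s\in[0,1]$ increase in the positive direction of $\partial F$ at $a_i^-$. It then decreases in that direction at $a_i^+$. The boxes

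$$B_i=N_i\times[i-\tfrac23,\ i+\tfrac23]$$

are pairwise disjoint.

Choose a smooth isotopy $f_s$ of $[-\frac23,\frac23]$, supported in the interior and stationary for $s$ near $0$ and $1$, such that

$$f_0=\mathrm{id},\qquad \partial f_s/\partial s\ge0,\qquad f_1(-\tfrac12)=\tfrac12 .$$

Foliate $F\times\mathbb R$ horizontally outside the boxes. Foliate $B_i$ by the rectangles

$$a_i\times\{(s,\ i+f_s(t)):0\le s\le1\},\qquad -\tfrac23\le t\le\tfrac23 .$$

This foliation is smooth and $\Phi$-invariant. It is transverse to the boundary and is co-oriented by the vertical direction. So it descends to $M$.

Orient the boundary leaves in the positive direction of $\partial F$. They can rise only on the *up-ramps*, which are the ends of the $B_i$ at $a_i^-$. They can fall only on the *down-ramps*, which are the ends at $a_i^+$.

**There is a closed leaf of slope $\alpha$.** The leaf that enters the up-ramp of $B_i$ at height $i-\frac12$ leaves it at height $i+\frac12$. Only $B_i$ and $B_{i+1}$ reach this height. Since $(a_i,a_{i+1})$ is a step, the leaf next enters the up-ramp of $B_{i+1}$, at height $(i+1)-\frac12$.

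Thus one leaf $\gamma$ climbs all the up-ramps in turn. It is $\Phi$-invariant, with horizontal displacement $y-x$ per period. It projects to a closed leaf of slope $\alpha$.

**There is no Reeb annulus.** The boundary leaves of a Reeb annulus in $\partial M$ would be parallel to the image of $\gamma$ and oppositely oriented. So one of them would lift to a leaf $\gamma'\ne\gamma$ descending from height $+\infty$ to $-\infty$.

Let $(a_i,a_{i+1})$ be linked. Take a subarc of $\gamma'$ from height $i+1$ to height $i$, with its interior strictly between these heights. It starts on the down-ramp of $B_{i+1}$ and ends on the down-ramp of $B_i$.

The cyclic order on $\partial F$ is $a_{i+1}^+,a_i^-,a_{i+1}^-,a_i^+$. Hence the subarc passes over the entire segment of $\partial F$ above which $\gamma$ climbs from $i-\frac12$ to $i+\frac32$. By the intermediate value theorem, $\gamma'$ meets $\gamma$, a contradiction.

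**The foliation is taut.** A point in $B_i$ can be moved to the boundary within its leaf, parallel to $a_i$. Any other point can be moved horizontally until it reaches a box or the boundary. So every leaf meets $\partial M$. The boundary foliation is a suspension, so one closed transversal in $\partial M$ meets every leaf.

Thus $\alpha$ is CTF-detected. ∎

## 5. Floer homology: proof of part (1)

Suppose that $\alpha$ is not NLS-detected. Then $Y=M(\alpha)$ is an L-space. So are all sufficiently large positive and negative integral surgeries on the core $K$ of the filling torus.

We use the following standard facts about knots in rational homology spheres. Normalize the Alexander grading $A$ so that a meridian of $K$ shifts it by $1$, and so that its extreme values on $\widehat{HFK}(Y,K)$ satisfy $A_{\max}=-A_{\min}$.

- **Large surgery** ([OS, §4]; see also [RR, §2.2]). Let $C=CFK^\infty(Y,K,\mathfrak s)$, with its filtrations indexed by integers $i,j$. For each $k$, the complex $C\{\max(i,j-k)=0\}$ computes $\widehat{HF}$ of any sufficiently large positive surgery in some $\mathrm{Spin}^c$ structure.
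- **Genus detection** ([Ni]; [NW, Theorem 2.2]). We have $A_{\max}-A_{\min}=1+(2g-1)/d$.
- **Symmetry** ([NW, §3]). There is an isomorphism $\widehat{HFK}(Y,K,\mathfrak s)\cong\widehat{HFK}(Y,K,\bar{\mathfrak s}+PD[K])$. On the summand of Alexander grading $A$, it shifts the Maslov grading by $-2A$.

**Lemma 4.** *For every $\mathfrak s\in\mathrm{Spin}^c(Y)$, we have $\widehat{HFK}(Y,K,\mathfrak s)\cong\mathbb F$.*

*Proof.* Take $C$ reduced. For this proof, shift its Alexander grading to be the integer $j-i$. Let $G_a$ and $G_b$ be the nonzero summands of $\widehat{HFK}(Y,K,\mathfrak s)$ of highest and lowest grading, respectively. Put

$$B=C\{i\le0\},\qquad B'=C\{i\le0,\ j\le a-1\},$$

so that $B/B'=G_a$.

By the large surgery formula, $H_*(B'/UB')$ is one-dimensional. Since $B'$ is a finitely generated free graded complex over $\mathbb F[U]$, it follows that $H_*(B')\cong\mathbb F[U]$. The connecting map $G_a\to H_*(B')$ has image killed by $U$, so it vanishes.

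Thus $H_*(B)\to G_a$ is onto. This map factors through $H_*(B/UB)=\widehat{HF}(Y,\mathfrak s)\cong\mathbb F$. So the projection $\widehat{HF}(Y,\mathfrak s)\to G_a$ is an isomorphism.

Reversing the orientation of $Y$ dualizes $C$ and exchanges positive and negative surgeries. The same argument therefore shows that the inclusion $G_b\to\widehat{HF}(Y,\mathfrak s)$ is an isomorphism. The composite $G_b\to G_a$ would be zero if $b<a$. Hence $a=b$, and the lemma follows. ∎

*Suppose that $d=1$.* Then $[K]=0$ in $H_1(Y)$. By Lemma 4, the generator of $\widehat{HFK}(Y,K,\mathfrak s)$ has the Maslov grading of the generator of $\widehat{HF}(Y,\mathfrak s)$. That grading is the same for $\mathfrak s$ and $\bar{\mathfrak s}$. By symmetry, every generator has $A=0$. This contradicts $A_{\max}-A_{\min}=2g>0$.

*Suppose that $H_1(M)\cong\mathbb Z$ and $d$ divides $2g-1$.* Relative $\mathrm{Spin}^c$ structures form a torsor over $H_1(M)$. A generator of this group shifts $A$ by $1/d$, and the meridian of $K$ is $d$ times that generator. So two relative structures whose gradings differ by an integer induce the same $\mathrm{Spin}^c$ structure on $Y$. By genus detection, $A_{\max}-A_{\min}$ is a positive integer. Hence some $\widehat{HFK}(Y,K,\mathfrak s)$ has dimension at least $2$, contrary to Lemma 4.

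This proves part (1) and completes the proof of the Theorem. ∎

## 6. Toroidal homology spheres

We recall how the main application follows. The deduction is that of [BGH] and is not new.

**Corollary** ([BGH, Theorem 2.4]). *An irreducible toroidal integer homology sphere $W$ has left-orderable fundamental group. If an incompressible torus in $W$ bounds a manifold that fibres over the circle, then $W$ has a co-oriented taut foliation.*

*Proof.* Split $W=M_1\cup M_2$ along an incompressible torus. Both pieces are integer homology solid tori satisfying our hypotheses. Their longitudes $\lambda_1,\lambda_2$ are at distance $1$.

By part (2), $\lambda_2$ is LO-detected in $M_1$, and $\pi_1(M_2)$ is left-orderable. A lexicographic order built from $\pi_1(M_2)\to\mathbb Z$ detects $\lambda_2$ in $M_2$. Boyer and Clay [BC, Theorem 1.3] prove that gluing two such manifolds so as to match LO-detected slopes gives a left-orderable fundamental group. This proves the first assertion.

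Now suppose that $M_1$ fibres. Foliate $M_1$ as in §4, with $\alpha=\lambda_2$ and closed boundary leaf $\gamma$. Foliate $M_2$ as in §3.1, with compact leaf $F$. The leaf $L\supset\gamma$ is noncompact. Otherwise its coherently oriented boundary circles would make $\lambda_2$ torsion in $H_1(M_1)$.

Blow up $L$ and $F$ to product-foliated $I$-bundles [Ga2]. Each $\partial M_i$ is then the union of a product annulus ($\gamma\times I$ or $\partial F\times I$) and an annulus with some holonomy $g_i\in\mathrm{Homeo}_+(I)$. We measure both holonomies using the same orientations on the torus.

Cut $L\times I$ over a proper ray starting on $\gamma$, and reglue it so that $\gamma\times I$ has holonomy $g_2$. Since $F$ has positive genus and every element of $\mathrm{Homeo}_+(I)$ is a commutator, we can refoliate $F\times I$ so that $\partial F\times I$ has holonomy $g_1$ (see [Li, Lemmas 3.1 and 3.2]).

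Both boundary foliations now consist of one annulus with holonomy $g_1$ and one with holonomy $g_2$. They are isotopic, since a Dehn twist along $\gamma$ can be realized by sliding along leaves. So the foliations glue to a co-orientable foliation of $W$. A closed transversal on the torus meets every leaf. ∎
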